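\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Local existence for generalized SQG equations]
{An elementary proof of local existence for generalized SQG equations with singular velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Chae, Constantin, C\'ordoba, Gancedo and Wu on local existence and uniqueness for the generalized surface quasi-geostrophic equation with $u=-\nabla^\perp\Lambda^{\beta-2}\theta$, $1<\beta\le2$. Commutator estimates are replaced by one inequality for the sides and the area of a triangle. The proof works in $H^m$ for every real $m>1+\beta$, and it includes the construction of the solution and its continuity in time. The same argument recovers the theorems of these authors on logarithmically singular velocities and on global weak solutions.
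\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the initial value problem for the generalized surface quasi-geostrophic (SQG) equation
\begin{equation}\label{active}
\begin{split}
&\partial_t\theta+u\cdot\nabla\theta=0,\qquad \theta(x,0)=\theta_0(x),\\
&u=\nabla^\perp\psi,\qquad \Delta\psi=\Lambda^\beta\theta,
\end{split}
\end{equation}
where $\theta$ is a real scalar, $\nabla^\perp=(-\partial_{x_2},\partial_{x_1})$ and $\Lambda=(-\Delta)^{1/2}$. The value $\beta=1$ gives the SQG equation. When $\beta>1$, the velocity has $\beta-1$ fewer derivatives than the scalar, and the usual energy estimate for transport equations does not close. Chae, Constantin, C\'ordoba, Gancedo and Wu \cite[Theorem 1.1]{CCCGW} proved that \eqref{active} nevertheless has a unique local solution in $H^m(\mathbb R^2)$ for $1<\beta\le2$ and $m\ge4$. Our aim is a simpler proof of their theorem, which is contained in the following statement.

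\begin{thm}\label{main}
Let $1\le\beta\le2$ and let $m>1+\beta$ be real. There is $c=c(m,\beta)>0$ with the following property. If $M>0$, $\|\theta_0\|_{H^m(\mathbb R^2)}\le M$ and $T=c/M$, then \eqref{active} has a classical solution $\theta\in C([0,T];H^m(\mathbb R^2))$. It is the only solution in $L^\infty(0,T;H^m(\mathbb R^2))$.
\end{thm}

The range $m>1+\beta$ is due to Hu, Kukavica and Ziane \cite{HKZ}; see also Li \cite{Li}. For $1<\beta<2$ the problem is ill-posed just below this range \cite{CLM}.

The earlier proofs split the differentiated nonlinearity into several terms and treat these separately. In \cite{CCCGW} the Leibniz rule gives five groups of terms. The worst is rewritten as a commutator with $\Lambda^{\beta-2}\nabla^\perp$, and the construction of the solution is omitted. The proof in \cite{HKZ} uses a sharper commutator estimate and a double commutator inequality. Jolly, Kumar and Martinez \cite{JKM}, working with dissipation, construct solutions through a modified flux that preserves these commutators, and Kumar \cite{Ku} combines that flux with Kato--Ponce estimates. Closest to our approach is that of Chae, Jeong, Na and Oh \cite{CJNO} for related velocity laws. They work in Fourier variables, expand the Sobolev weight into four terms, and symmetrize in pairs of frequencies.\footnote{The preprint \cite{RW} proposes a short a priori estimate in $B^{1+\beta}_{2,1}$. Its commutator lemma, as stated, leaves out the action of high frequencies of $u$ on low frequencies of the scalar. This is the interaction that loses derivatives.}

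We leave the nonlinearity in one piece and symmetrize in all three frequencies. Modes with $\xi_1+\xi_2+\xi_3=0$ interact through three coefficients $c_1,c_2,c_3$, and the triangle inequality shows in a few lines that
\begin{equation}\label{key}
c_1+c_2+c_3=0,\qquad
|c_j|\le|\xi_j|\,\min\{|\xi_1|,|\xi_2|,|\xi_3|\}^{\beta-1}.
\end{equation}
For the Burgers equation the corresponding coefficients are $c_j=\xi_j$. Thus \eqref{active} can be estimated like the Burgers equation, and the extra $\beta-1$ derivatives always fall on the lowest frequency. The a priori bound, the convergence of the approximations, continuity in time and uniqueness all follow from \eqref{key}. The only other tools are the theorems of Plancherel and Picard and the inequalities of Cauchy--Schwarz and Gronwall.

Several ingredients are borrowed. The identity in \eqref{key} is the detailed conservation law of two-dimensional turbulence \cite{Fj,Kr}. Hunter \cite{Hu} derived local existence for one-dimensional Hamiltonian waves from the symmetry and size of their interaction coefficients, and Hunter and Shu \cite{HS} applied this method to approximate equations for SQG fronts. The cancellation behind the difference estimate \eqref{diff} below is the one found in \cite{CCCGW}. Our weights for the high frequencies are a simple form of Tao's frequency envelopes (see \cite{IT}). What we contribute is the reduction of the whole theorem to the inequality in \eqref{key}.

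Two further theorems of \cite{CCCGW} follow with little extra work. The first concerns the dissipative equation
\begin{equation}\label{log}
\partial_t\theta+u\cdot\nabla\theta+\kappa\Lambda^{2\alpha}\theta=0,\qquad
u=\nabla^\perp(\log(I-\Delta))^\mu\theta.
\end{equation}

\begin{thm}\label{logthm}
Let $\kappa,\alpha,\mu>0$, $m>3$ and $\theta_0\in H^m(\mathbb R^2)$. For some $T>0$, equation \eqref{log} has exactly one solution in $C([0,T];H^m(\mathbb R^2))$ with initial value $\theta_0$.
\end{thm}

The case $m=4$ is in \cite{CCCGW}. Rougher data and weaker dissipation are treated in \cite{JKM} and \cite{CJNO}, respectively. The second theorem extends a result of Resnick \cite{Res} for $\beta=1$. Weak solutions are defined in Section \ref{weak}.

\begin{thm}\label{weakthm}
Let $1<\beta\le2$. For every $\theta_0\in L^2(\mathbb T^2)$ of mean zero, \eqref{active} has a weak solution in $L^\infty(0,\infty;L^2(\mathbb T^2))$.
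\end{thm}

The remaining theorem of \cite{CCCGW}, on patches, concerns a contour equation and is not treated here.

\section{Local classical solutions}\label{local}

This section contains the entire proof of Theorem \ref{main}. Functions of $x$ are real, $\langle\cdot,\cdot\rangle$ is the $L^2$ inner product, the Fourier transform is unitary, and $\|f\|_{H^m}=\|(1+|\xi|)^m\widehat f\|_{L^2}$. Constants depend only on $m$ and $\beta$. With
$$
a(r)=r^{\beta-2},\qquad B(f,g)=\nabla^\perp a(\Lambda)f\cdot\nabla g,
$$
equation \eqref{active} reads $\partial_t\theta=B(\theta,\theta)$.

A \emph{triad} is a triple of nonzero vectors in $\mathbb R^2$ with $\xi_1+\xi_2+\xi_3=0$. The set $\Gamma$ of triads carries the measure $d\xi_1\,d\xi_2$, which is invariant under permutations of the three vectors. We write $r_j=|\xi_j|$, $a_j=a(r_j)$, $\widehat f_j=\widehat f(\xi_j)$ and
$$
D=\xi_1^\perp\cdot\xi_2=\xi_2^\perp\cdot\xi_3=\xi_3^\perp\cdot\xi_1.
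$$
The number $D$ is twice the signed area of the triangle with sides $\xi_j$, and it changes sign when two of them are exchanged. By Plancherel's theorem,
\begin{equation}\label{form}
\langle B(f,g),h\rangle=-\frac1{2\pi}\int_\Gamma D\,a_1\,\widehat f_1\,\widehat g_2\,\widehat h_3.
\end{equation}
Since $m>1+\beta$, two applications of the Cauchy--Schwarz inequality give, for $0\le\gamma\le\beta$,
\begin{equation}\label{CS}
\begin{split}
\int_\Gamma|F(\xi_1)|\,|G(\xi_2)|\,r_3^\gamma|\widehat g_3|
&\le\|F\|_{L^2}\|G\|_{L^2}\,\big\||\xi|^\gamma\widehat g\big\|_{L^1}\\
&\le C\|F\|_{L^2}\|G\|_{L^2}\|g\|_{H^m},
\end{split}
\end{equation}
and the same holds with the indices permuted. As $|D|a_1\le r_1^{\beta-1}r_2$, the integral in \eqref{form} converges absolutely for $f,g\in H^m$ and $h\in L^2$, and
\begin{equation}\label{bil}
\|B(f,g)\|_{L^2}\le C\|f\|_{H^m}\|g\|_{H^m}.
\end{equation}

The interaction coefficients of a triad are
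$$
c_1=D(a_2-a_3),\qquad c_2=D(a_3-a_1),\qquad c_3=D(a_1-a_2).
$$
Their sum is zero, and a permutation of the $\xi_j$ permutes the $c_j$ in the same way.

\begin{lemma}\label{tri}
For every triad and every $j$, we have $|c_j|\le r_j\min\{r_1,r_2,r_3\}^{\beta-1}$.
\end{lemma}

\begin{proof}
Since $1\le\beta\le2$, the function $a(r)$ is nonincreasing and $ra(r)$ is nondecreasing. We may assume that $j=3$ and $r_1\ge r_2$. From $|D|\le r_2r_3$ we get $|c_3|\le r_3\cdot r_2(a_2-a_1)$. If $r_2\le r_3$, then $r_2(a_2-a_1)\le r_2a_2=r_2^{\beta-1}$, as required. In all cases $r_2a_2\le r_1a_1$, so that
\begin{equation}\label{side}
r_2(a_2-a_1)\le(r_1-r_2)a_1\le r_3a_1.
\end{equation}
If $r_3<r_2$, the right side is at most $r_3a_3=r_3^{\beta-1}$.
\end{proof}

To estimate the $H^m$ norm and its high-frequency tail at the same time, we set, for $R\ge1$,
$$
w_R(r)=(1+r)^{2m}\min\Big\{1,\frac{1+r}R\Big\},\qquad
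E_R(f)=\int w_R(|\xi|)\,|\widehat f(\xi)|^2\,d\xi.
$$
For $f\in H^m$, the definition and dominated convergence give
\begin{equation}\label{tail}
\begin{gathered}
E_1(f)=\|f\|_{H^m}^2,\qquad \lim_{R\to\infty}E_R(f)=0,\\
\|f\|_{H^m}^2\le R^{2m}\|f\|_{L^2}^2+E_R(f).
\end{gathered}
\end{equation}

\begin{prop}\label{est}
There is $K=K(m,\beta)>0$ such that, for $f,g\in H^m$,
\begin{equation}\label{diff}
|\langle B(f,f)-B(g,g),f-g\rangle|\le K\|g\|_{H^m}\|f-g\|_{L^2}^2,
\end{equation}
and, if $\widehat f$ has compact support and $R\ge1$,
\begin{equation}\label{energy}
|\langle B(f,f),w_R(\Lambda)f\rangle|\le K\|f\|_{H^m}E_R(f).
\end{equation}
\end{prop}

\begin{proof}
Let $v=f-g$, so that $B(f,f)-B(g,g)=B(f,v)+B(v,g)$. Exchanging the two frequencies of $v$ in \eqref{form}, we find
$$
\langle B(f,v),v\rangle=0,\qquad
\langle B(v,g),v\rangle=\frac1{4\pi}\int_\Gamma c_2\,\widehat v_1\,\widehat g_2\,\widehat v_3.
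$$
Lemma \ref{tri} gives $|c_2|\le r_2^\beta$, and \eqref{diff} follows from \eqref{CS}.

Next write $w_j=w_R(r_j)$. Averaging \eqref{form} over all permutations gives
$$
\langle B(f,f),w_R(\Lambda)f\rangle=-\frac1{12\pi}\int_\Gamma S\,\widehat f_1\widehat f_2\widehat f_3,
\qquad S=c_1w_1+c_2w_2+c_3w_3.
$$
The integrand is symmetric, so it is enough to consider the region $r_1\ge r_2\ge r_3$, where $r_1\le2r_2$. Let $p=2m+1$. The function $w_R(r)$ is nondecreasing and $w_R(r)/r^p$ is nonincreasing. Hence $w_3\le w_2\le w_1\le2^pw_2$ and, because $1-t^p\le p(1-t)$ on $[0,1]$,
\begin{equation}\label{bern}
r_1(w_1-w_2)\le r_1w_1\big(1-(r_2/r_1)^p\big)\le p(r_1-r_2)w_1\le p\,r_3w_1.
\end{equation}
Since $c_2=-c_1-c_3$, Lemma \ref{tri} now yields
\begin{align*}
|S|&=|c_1(w_1-w_2)-c_3(w_2-w_3)|\\
&\le(p+1)\,w_1r_3^\beta\le(p+1)2^{p/2}\sqrt{w_1w_2}\;r_3^\beta.
\end{align*}
We obtain \eqref{energy} by applying \eqref{CS} with $F=G=\sqrt{w_R(|\xi|)}\,\widehat f$.
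\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P_n$ be the orthogonal projection onto the frequencies $|\xi|\le n$, and consider
$$
\partial_t\theta_n=P_nB(\theta_n,\theta_n),\qquad\theta_n(0)=P_n\theta_0.
$$
By \eqref{bil}, the right side is a bounded quadratic map on $P_nL^2$, so Picard's theorem applies. The solution is global, because \eqref{diff} with $g=0$ shows that its $L^2$ norm is constant. By \eqref{energy},
\begin{equation}\label{ode}
\frac d{dt}E_R(\theta_n)\le2K\|\theta_n\|_{H^m}E_R(\theta_n).
\end{equation}
Set $T=1/(2KM)$. The case $R=1$ of \eqref{ode} gives $\|\theta_n(t)\|_{H^m}\le M/(1-KMt)\le2M$ on $[0,T]$. Inserting this bound in \eqref{ode}, we get
\begin{equation}\label{unif}
E_R(\theta_n(t))\le e^2E_R(\theta_0)\qquad(R\ge1,\ 0\le t\le T).
\end{equation}

Let $k>n$ and $v=\theta_k-\theta_n$. Then $P_kv=v$ and $\|(I-P_n)v\|_{L^2}\le4Mn^{-m}$. By \eqref{diff} and \eqref{bil},
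\begin{equation}\label{cauchy}
\begin{split}
\frac12\frac d{dt}\|v\|_{L^2}^2
&=\langle B(\theta_k,\theta_k)-B(\theta_n,\theta_n),v\rangle+\langle B(\theta_n,\theta_n),(I-P_n)v\rangle\\
&\le2KM\|v\|_{L^2}^2+CM^3n^{-m}.
\end{split}
\end{equation}
As $\|v(0)\|_{L^2}\le Mn^{-m}$, Gronwall's inequality gives $\|v\|_{L^2}^2\le CM^2n^{-m}$ on $[0,T]$. Combining this with \eqref{tail} and \eqref{unif}, we obtain
$$
\sup_{[0,T]}\|\theta_k-\theta_n\|_{H^m}^2\le CM^2R^{2m}n^{-m}+4e^2E_R(\theta_0).
$$
The right side is small if we choose first $R$ and then $n$ large. Hence $\theta_n$ converges in $C([0,T];H^m)$ to some $\theta$. By \eqref{bil} we may pass to the limit in $\theta_n(t)=P_n\big(\theta_0+\int_0^tB(\theta_n,\theta_n)\,d\tau\big)$, and so
\begin{equation}\label{int}
\theta(t)=\theta_0+\int_0^tB(\theta,\theta)\,d\tau\quad\text{in }L^2.
\end{equation}
The $L^1$ bound in \eqref{CS} shows that $\theta$, $\nabla\theta$ and $u$ are continuous in $(x,t)$. Thus $\theta$ is a classical solution.

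Finally, by \eqref{bil}, every distributional solution in $L^\infty(0,T;H^m)$ satisfies \eqref{int} and is Lipschitz in time with values in $L^2$. If $\widetilde\theta$ is such a solution, then \eqref{diff} gives
\begin{equation}\label{uniq}
\frac d{dt}\|\widetilde\theta-\theta\|_{L^2}^2\le4KM\|\widetilde\theta-\theta\|_{L^2}^2
\end{equation}
for almost every $t$. Therefore $\widetilde\theta=\theta$.
\end{proof}

\begin{rem}
The solution also depends continuously on the data. If $\theta_0$ and $\widetilde\theta_0$ have $H^m$ norms at most $M$, then \eqref{tail}, \eqref{unif} and \eqref{uniq} give
$$
\sup_{[0,T]}\|\widetilde\theta-\theta\|_{H^m}^2\le e^2\Big(R^{2m}\|\widetilde\theta_0-\theta_0\|_{L^2}^2+2E_R(\widetilde\theta_0)+2E_R(\theta_0)\Big).
$$
Let $\widetilde\theta_0\to\theta_0$ in $H^m$, and then let $R\to\infty$.
\end{rem}

\section{The logarithmically singular case}

This section adapts the preceding argument to \eqref{log}. Constants may now depend on $m$, $\kappa$, $\alpha$ and $\mu$.

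\begin{proof}[Proof of Theorem \ref{logthm}]
Define $B$ and $c_j$ as before, but with $a(r)=(\log(1+r^2))^\mu$. After replacing $\theta$ by $-\theta$, the equation is $\partial_t\theta+\kappa\Lambda^{2\alpha}\theta=B(\theta,\theta)$. Since $m>3$, the bound \eqref{CS} holds for $0\le\gamma\le2$, and \eqref{bil} remains true.

Let $q=2\mu+1$. Then $a(r)$ is nondecreasing and $a(r)/r^q$ is nonincreasing. For $r_1\ge r_2$, the quantity $r_2(a_1-a_2)$ is at most $r_2a_1$. By the computation in \eqref{bern}, it is also at most $qr_3a_1$. Consequently
$$
|c_j|\le q\,r_j\min\{r_1,r_2,r_3\}\;a(\max\{r_1,r_2,r_3\}).
$$
This is the bound of Lemma \ref{tri} for $\beta=2$ with one extra factor. By the triangle inequality, $a(\max\{r_1,r_2,r_3\})\le2^q(a_i+a_l)$ whenever $i\ne l$. The proof of Proposition \ref{est} therefore gives, with $v=f-g$,
\begin{align*}
|\langle B(f,f)-B(g,g),v\rangle|
&\le C\|g\|_{H^m}\|v\|_{L^2}\|a(\Lambda)v\|_{L^2}\\
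&\le\kappa\|\Lambda^\alpha v\|_{L^2}^2+C(1+\|g\|_{H^m}^2)\|v\|_{L^2}^2,\\
|\langle B(f,f),w_R(\Lambda)f\rangle|
&\le C\|f\|_{H^m}E_R(f)^{1/2}E_R(a(\Lambda)f)^{1/2}\\
&\le\kappa E_R(\Lambda^\alpha f)+C(1+\|f\|_{H^m}^2)E_R(f).
\end{align*}
Here we used $a(r)\le C(1+r^\alpha)$.

Add $\kappa\Lambda^{2\alpha}\theta_n$ to the left side of the equation for $\theta_n$. This term absorbs the terms containing $\kappa$ above, and \eqref{ode} becomes
$$
\frac d{dt}E_R(\theta_n)\le C_0(1+\|\theta_n\|_{H^m}^2)E_R(\theta_n).
$$
Take $M>\|\theta_0\|_{H^m}$ and $T=1/(C_0(1+4M^2))$. On $[0,T]$ we again have $\|\theta_n\|_{H^m}\le2M$ and \eqref{unif}, and the bound in \eqref{cauchy} holds with $C(1+M^2)$ in place of $2KM$. As before, $\theta_n$ converges in $C([0,T];H^m)$, and the equation passes to the limit in $H^{-2\alpha}$.

The difference $v$ of two solutions with the same data satisfies $\partial_tv+\kappa\Lambda^{2\alpha}v=F$, where $F\in C([0,T];L^2)$ is the difference of the nonlinear terms. Multiply the Fourier transform of this equation by $\overline{\widehat v}$, take real parts, and integrate first in time and then in $\xi$. This gives
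$$
\frac12\|v(t)\|_{L^2}^2+\kappa\int_0^t\|\Lambda^\alpha v\|_{L^2}^2\,d\tau=\int_0^t\langle F,v\rangle\,d\tau<\infty.
$$
The difference estimate above and Gronwall's inequality imply $v=0$.
\end{proof}

\section{Weak solutions on the torus}\label{weak}

This section deduces Theorem \ref{weakthm} from Lemma \ref{tri}. We return to $a(r)=r^{\beta-2}$. On $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$, integrals over $\Gamma$ become sums over triads in $\mathbb Z^2$. Let $f$ and $\phi$ be smooth, with $f$ of mean zero. Exchanging $\xi_1$ and $\xi_2$ in \eqref{form} gives
$$
\langle B(f,f),\phi\rangle=N(f,\phi):=-\frac1{4\pi}\sum_\Gamma c_3\,\widehat f_1\widehat f_2\widehat\phi_3.
$$
Since $|c_3|\le r_3^\beta$, the sum defines a continuous quadratic form on the mean-zero functions $f\in L^2$, with
\begin{equation}\label{N}
|N(f,\phi)|\le\|f\|_{L^2}^2\sum_\xi|\xi|^\beta|\widehat\phi(\xi)|.
\end{equation}
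By density, this is the form written as a commutator in \cite{CCCGW}. A mean-zero $\theta\in L^\infty(0,\infty;L^2)$ is a \emph{weak solution} if, for all $\phi\in C_c^\infty([0,\infty)\times\mathbb T^2)$,
\begin{equation}\label{weakeq}
\langle\theta_0,\phi(0)\rangle+\int_0^\infty\big(\langle\theta,\partial_t\phi\rangle+N(\theta,\phi)\big)\,dt=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{weakthm}]
If $\beta=2$, then $N=0$ and we take $\theta(t)=\theta_0$. Let $\beta<2$. The approximations $\theta_n$, defined as in Section \ref{local}, are global, have mean zero and satisfy $\|\theta_n\|_{L^2}\le\|\theta_0\|_{L^2}$. By \eqref{N}, each Fourier coefficient of $\theta_n$ is Lipschitz in $t$, uniformly in $n$. The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence along which $\theta_n(t)\rightharpoonup\theta(t)$ in $L^2$ for every $t$.

By \eqref{side}, $|c_3|\le r_3^2\max\{r_1,r_2\}^{\beta-2}$. The triads with $\max\{r_1,r_2\}>L$ therefore contribute at most $C_\phi L^{\beta-2}\|\theta_0\|_{L^2}^2$ to $N(\theta_n,\phi)$ and to $N(\theta,\phi)$. Only finitely many triads remain. Letting $n\to\infty$ and then $L\to\infty$, we see that $N(\theta_n,\phi)\to N(\theta,\phi)$ for every $t$. Moreover, $N(\theta_n,P_n\phi-\phi)\to0$ by \eqref{N}. Since $\theta_n$ satisfies \eqref{weakeq} with the test function $P_n\phi$, dominated convergence gives \eqref{weakeq} for $\theta$.
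\end{proof}

\end{document}
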